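# Blocking sets and kernels for minor deletion: stronger lower bounds and a converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazy, Greilhuber and Hartmann proved that large minimal blocking sets in a union-closed class 𝒢 rule out polynomial kernels for ℱ-Minor Deletion parameterized by the distance to 𝒢, if all graphs in ℱ are connected. We strengthen this lower bound and extend it to disconnected families. We also prove a matching converse for minor-closed 𝒢 whenever the target class has bounded degree. This settles a conjecture of Greilhuber and Sharma on Component Order Connectivity. Finally, we lower the pathwidth threshold for hardness from max pw(F)+1 to min pw(F)+1.

## 1. Introduction

Call a graph class Π *admissible* if it is MSO₂-definable, is closed under subgraphs and disjoint unions, contains $K_1$, and omits some graph. Its members are *good*, and all other graphs are *bad*. The main example is the class of ℱ-minor-free graphs for a *connected family* ℱ, meaning a finite nonempty family of connected graphs, each with an edge. Another example is the class of graphs of maximum degree at most $d$.

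A *solution* of $G$ is a vertex set $S$ with $G-S$ good, and $\mathrm{opt}(G)$ is the minimum size of a solution. A *blocking set* is a vertex set contained in no optimal solution. A class has *bounded blocking sets* if the inclusion-minimal blocking sets of its members have bounded size.

The problem Π-Deletion/𝒢 has input $(G,k,M)$ with $G-M\in\mathcal G$. It asks whether $\mathrm{opt}(G)\le k$, and its parameter is $|M|$. We assume NP ⊄ coNP/poly throughout.

### Previous results

- **Lower bounds.** Let ℱ be a connected family and let 𝒢 be closed under disjoint union. A minimal blocking set of size $b$ in 𝒢 excludes compressions of size $O(|M|^{b-\varepsilon})$ [GGH, Theorem 1.1]. This generalizes [HKP], and a variant handles certain "extended" blocking sets [GGH, Theorem 1.6]. Disconnected families were left open.
- **Pathwidth.** For connected families, there is no polynomial kernel for the distance to pathwidth $\max_{F\in\mathcal F}\mathrm{pw}(F)+1$ [GGH, Theorem 1.9]. Replacing max by min was left open.
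- **Dichotomies over minor-closed 𝒢.** These are known for Vertex Cover [BJS], for biconnected families containing a planar graph [DeJ, BBS], and for two further special kinds of families [BBS].
- **Component Order Connectivity.** Here Π consists of the graphs whose components have at most $d$ vertices. Greilhuber and Sharma [GS] gave a polynomial kernel when 𝒢 is the class of caterpillar forests. They conjectured that, for minor-closed 𝒢, a polynomial kernel exists exactly when 𝒢 has bounded blocking sets.

### New results

Let $\mathcal G^{+c}$ consist of the graphs that lie in 𝒢 after deleting at most $c$ vertices. Let $\mathcal G^{[c]}$ consist of the graphs obtained from members of 𝒢 by adding at most $c$ vertices and at most $c$ edges. If 𝒢 is minor-closed, then so is $\mathcal G^{+c}$, and $\mathcal G^{[c]}\subseteq\mathcal G^{+2c}$. Minor-closed classes are taken to contain the null graph.

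**Theorem 1 (lower bound).** Let Π be admissible and 𝒢 minor-closed. Suppose that some planar graph is bad, or that 𝒢 has bounded treewidth. If some $\mathcal G^{+c}$ has unbounded blocking sets, then Π-Deletion/𝒢 has no polynomial compression.

Here 𝒢 need not be closed under disjoint union, and the large blocking sets need not occur in 𝒢 itself.

**Theorem 2 (dichotomy).** Let Π be admissible and of bounded maximum degree, and let 𝒢 be minor-closed. The following are equivalent.

- (a) Π-Deletion/𝒢 has a polynomial kernel.
- (b) It has a polynomial compression.
- (c) Every $\mathcal G^{+c}$ has bounded blocking sets.
- (d) Every $\mathcal G^{[c]}$ has bounded blocking sets.

If the components of good graphs have bounded order, these are also equivalent to:

- (e) 𝒢 has bounded blocking sets.

Theorem 2 covers every connected family containing a star. Its last part proves the conjecture of [GS]. Section 5 shows that (a)–(d) also describe the known dichotomy for biconnected families.

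**Corollary 3.** Let 𝒢 be the class of caterpillar forests. For every $d$, deletion to maximum degree at most $d$ has a polynomial kernel parameterized by the distance to 𝒢. However, $\{K_{1,3},K_3\}$-Minor Deletion has none.

The cases $d=0,1$ are in [JB, GS]. The case $d=2$ is $\{K_{1,3}\}$-Minor Deletion, which [GGH] reports as unpublished work of Bougeret, Brandwein and Sau. The families $\{K_{1,3}\}$ and $\{K_{1,3},K_3\}$ have the same solutions on forests. Hence no criterion that depends only on the solutions of graphs in 𝒢 can work for all ℱ.

Now let ℱ be any finite nonempty family of graphs, each with an edge. Write $+$ for disjoint union.

- For a graph $Z$, let $\mathcal C(Z)$ be the set of components of members of ℱ that are not minors of $Z$.
- Call $Z$ *replicable* if every member of ℱ has a component in $\mathcal C(Z)$.
- A *core* is an inclusion-minimal set of the form $\mathcal C(Z)$ with $Z$ replicable.
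- A core 𝒞 *fits* 𝒢 if there is a 𝒞-minor-free graph $Z_0$, either null or in 𝒢, such that $Z_0+C$ is not replicable whenever $C\in\mathcal C$ is a minor of a graph in 𝒢.

**Theorem 4 (arbitrary families).** Let 𝒢 be closed under disjoint union and let 𝒞 be a core that fits 𝒢. Suppose some graph in 𝒢 has a minimal blocking set of size $b\ge2$ for 𝒞-Minor Deletion. Then ℱ-Minor Deletion/𝒢 has no compression of size $O(|M|^{b-\varepsilon})$ for any $\varepsilon>0$. If 𝒢 is also minor-closed, a fitting core always exists.

A connected family is its own core and fits every class. That case is [GGH, Theorem 1.1] for $b\ge 2$.

**Theorem 5 (pathwidth).** For every such ℱ, connected or not, ℱ-Minor Deletion has no polynomial compression parameterized by the distance to pathwidth $\min_{F\in\mathcal F}\mathrm{pw}(F)+1$.

The "+1" cannot be dropped in general, by Corollary 3.

## 2. Preliminaries

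Put $\mathrm{opt}(G;X)=|X|+\mathrm{opt}(G-X)$. This is the least size of a solution containing $X$. For $W\subseteq X$, the set $X\setminus W$ blocks $G-W$ exactly when $\mathrm{opt}(G;X)>\mathrm{opt}(G;W)$. Together with additivity of opt over components, this gives two facts.

**(B1)** If $B$ is a minimal blocking set of $G$ and $X\subsetneq B$, then $B\setminus X$ is a minimal blocking set of $G-X$. It lies in one component of $G-X$.

**(B2)** Suppose all minimal blocking sets of induced subgraphs of $G$ have size at most $\beta$. If $W\subseteq X$ and $\mathrm{opt}(G;W)<\mathrm{opt}(G;X)$, then $\mathrm{opt}(G;W)$ can be increased by adding at most $\beta$ vertices of $X$ to $W$.

A *boundaried graph* $P$ has a set $\partial P$ of distinctly labelled vertices. Its *interior* $P^\circ$ is the set of the other vertices, or the graph they induce. A *context* is a pair $\Gamma=(C,D)$, where $C$ is a boundaried graph with the same labels and $D\subseteq V(C)$. The graph $\Gamma[P]$ is obtained by gluing $C$ to $P$ along equal labels and then deleting $D$.

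Let $r_\Gamma$ be the optimum of the part of $\Gamma[P]$ outside $P$. Then
$$0\le \mathrm{opt}(\Gamma[P])-\mathrm{opt}(P^\circ)-r_\Gamma\le|\partial P|.\tag{1}$$

For $P,P'$ with the same labels, write $P\equiv_{\mathcal H}P'$ if $\Gamma[P]\in\mathcal H\iff\Gamma[P']\in\mathcal H$ for all Γ. For MSO₂-definable ℋ and a fixed label set, this relation has finitely many classes [Cou]. Write $P\sim P'$ if $\mathrm{opt}(\Gamma[P])-\mathrm{opt}(\Gamma[P'])$ is independent of Γ. The next lemma is the standard finite integer index property (see [BFL]).

**Lemma 6.** For each label set, ∼ has finitely many classes.

*Proof.* An optimal solution of $\Gamma[P]$ has at most $\mathrm{opt}(P^\circ)+|\partial P|$ vertices in $P^\circ$. Otherwise we could replace them by the boundary and an optimal solution of $P^\circ$.

Record the pairs $(\sigma,j)$, with $0\le j\le|\partial P|$, for which some solution $S$ of $P^\circ$ of size $\mathrm{opt}(P^\circ)+j$ puts $P-S$ in the $\equiv_\Pi$-class σ. This record and Γ determine $\mathrm{opt}(\Gamma[P])-\mathrm{opt}(P^\circ)$. There are finitely many possible records. ∎

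We also use the standard protrusion decomposition (see [FLMS]).

**(PD)** Fix $w$. Given $G$ of treewidth less than $w$ and $B\subseteq V(G)$, one can find in polynomial time disjoint, pairwise nonadjacent sets $V_i\subseteq V(G)\setminus B$ with $|N(V_i)|\le2w$. Both the number of sets and the number of vertices outside them are $O(|B|+1)$.

On graphs of bounded treewidth, opt is computable in polynomial time [ALS]. A minor-closed class is MSO₂-definable. It has bounded treewidth if it omits a planar graph, and bounded pathwidth if it omits a forest [RS].

## 3. Proof of Theorem 1

The reduction in [GGH] uses many copies of one graph. We use a single graph with a very large blocking set, so we first have to control its size.

**Lemma 7.** Let ℋ be minor-closed, with bounded treewidth and unbounded blocking sets. For every $t\ge1$, some graph in ℋ on $O(t)$ vertices has a minimal blocking set of size $t$.

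*Proof.* By (B1), some $G\in\mathcal H$ has a minimal blocking set $B$ of size exactly $t$. Apply (PD). Successively replace each graph $G[N[V_i]]$, with boundary $N(V_i)$, by a smallest graph equivalent to it under both ∼ and $\equiv_{\mathcal H}$.

The replacements have bounded size, and the graph stays in ℋ. Each replacement shifts all the numbers $\mathrm{opt}(G;X)$, for $X\subseteq B$, by the same amount. So $B$ remains a minimal blocking set. ∎

**Proposition 8.** Let Π be admissible, 𝒢 any class, and $c$ a constant. Suppose that for every $t$ some $G_t\in\mathcal G^{+c}$ on $t^{O(1)}$ vertices has a minimal blocking set $\{v_1,\dots,v_t\}$. Then Π-Deletion/𝒢 has no polynomial compression.

*Proof.* For rooted graphs, let $R\cdot L$ be the result of identifying their roots. In the spirit of [LY], choose $R$ and $L$ such that $R$ is good, $R\cdot L$ is bad, and $|V(L)|$ is minimum. Such pairs exist, with $R=K_1$. Fix a non-root vertex $u$ of $L$. By minimality:

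(∗) Gluing a graph with fewer than $|V(L)|$ vertices to a good graph, along at most one vertex, gives a good graph.

*A graph encoding all 3-CNF formulas on $n$ variables.* The graph $Q$ has an edge $x\bar x$ for each variable. For each of the $8n^3$ triples of literals it has a $K_4$. Three vertices of this $K_4$ are joined to the respective literals, and the fourth is the *flag* of the triple.

Every vertex cover of $Q$ has size at least $\kappa=n+24n^3$. A cover of size κ takes one literal per variable and omits one vertex of each $K_4$. Hence a formula is satisfiable exactly when some vertex cover of size κ contains the flags of all its clauses.

*The composition.* Given formulas $\varphi_1,\dots,\varphi_t$, build a graph as follows.

1. At each $z\in V(Q)$ attach a copy $R_z$ of $R$ and a copy $L_z$ of $L-u$, both with root $z$.
2. Orient $Q$ arbitrarily. Replace each arc $zz'$ by a copy of $L$ with root $z$ and $u=z'$.
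3. Add $G_t$. For each flag $z$ of $\varphi_i$, join $v_i$ to $L_z$ so that together they form a copy of $L$.

Set $k=\mathrm{opt}(G_t)+\kappa$. The modulator consists of all vertices outside $G_t$ and at most $c$ vertices of $G_t$. Its size is $O(n^3)$, independently of $t$.

Suppose $\varphi_i$ is satisfiable. Delete a vertex cover of size κ containing its flags, and an optimal solution of $G_t$ containing every $v_j$ with $j\ne i$. The remainders of $G_t$ and of the graphs $R_z$ form a good disjoint union. Every other remaining piece is a copy of $L$ with at least one vertex missing, attached along at most one vertex. By (∗), the whole graph is good.

Conversely, let $S$ be a solution of size at most $k$. Let $V_z$ consist of $R_z$, $L_z$, and the arc copies rooted at $z$ without their vertices $u$. These sets are disjoint, and $W=\{z:S\cap V_z\neq\emptyset\}$ is a vertex cover of $Q$. Therefore $|W|=\kappa$, and $S$ is optimal on $G_t$. So $S$ misses some $v_i$. For each flag $z$ of $\varphi_i$, the graph formed by $R_z$, $L_z$ and $v_i$ is bad, so $z\in W$. Thus $\varphi_i$ is satisfiable.

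*Conclusion.* We follow [FS]. A polynomial compression would map the composed instance to a string of length at most $\ell(n)$, for some polynomial ℓ. Take $t=\ell(n)+1$, so that there are fewer than $2^t$ output strings.

For any nonempty set $U$ of unsatisfiable formulas, some no-string is the image of at least $(|U|/2)^t$ tuples in $U^t$. These tuples involve at least half of $U$. By iteration, there is a list of polynomially many no-strings such that every unsatisfiable formula occurs in a tuple mapped into the list.

Take as advice this list and $G_t$, with its modulator, blocking set and optimum. Guessing the tuple then certifies unsatisfiability. Hence NP ⊆ coNP/poly. ∎

If 𝒢 has bounded treewidth, Theorem 1 follows from Proposition 8 and Lemma 7 with $\mathcal H=\mathcal G^{+c}$. Otherwise 𝒢 contains all planar graphs, and some planar graph is bad. Then Π-Deletion is NP-hard on planar graphs [LY], so compressing instances with $M=\emptyset$ would give P = NP. ∎

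## 4. The kernel

**Theorem 9.** Let Π be admissible with maximum degree at most Δ. Let 𝒢 be minor-closed with pathwidth less than $w$. If every $\mathcal G^{[c]}$ has bounded blocking sets, then Π-Deletion/𝒢 has a polynomial kernel.

A solution deletes all but at most $\Delta|M|$ neighbours of the modulator vertices it keeps. So the modulator acts on $G-M$ mainly by forcing deletions. We find a stretch of $G-M$ whose forced deletions cost nothing extra once those around it are made. Its edges to $M$ can then be removed.

### 4.1 Strips

A *strip* is a graph with a left and a right vertex set, each injectively coloured from $\{1,\dots,w\}$. A vertex in both sets has the same colour in both. The two sets form the boundary, labelled by colour and side or sides.

The product $PP'$ identifies right vertices of $P$ with equally coloured left vertices of $P'$. It keeps the left set of $P$ and the right set of $P'$.

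If $T$ is a factor of $P$, then a context for $P$, together with the other factors, forms a context for $T$. Hence ∼ is a congruence. Its classes, called *types*, form a finite semigroup $\mathbb S$.

For $X\subseteq P^\circ$, define a function $\delta(P,X)$ on contexts by
$$\delta(P,X)(\Gamma)=\mathrm{opt}(\Gamma[P];X)-\mathrm{opt}(\Gamma[P]).$$
It is nonnegative and monotone in $X$. We compare such functions pointwise. Applying (1) to $P$ and $P-X$ gives:

**(F1)** Every value of $\delta(P,X)$ is within $2w$ of $\mathrm{opt}(P^\circ;X)-\mathrm{opt}(P^\circ)$.

Let $T$ be a factor of $P$, let $Y,Y'\subseteq T^\circ$, and let $Z\subseteq P^\circ\setminus T^\circ$. Viewing everything outside $T^\circ$ as a context gives:

**(F2)** Every value of $\delta(P,Y)$ is a value of $\delta(T,Y)$.

**(F3)** Replacing $T$ by a strip of the same type does not change $\delta(P,Z)$.

**(F4)** If $\delta(T,Y)\le\delta(T,Y')$, then $\delta(P,Y\cup Z)\le\delta(P,Y'\cup Z)$.

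Up to an additive constant, the function $\delta(P,X)-\delta(P,X')$ is determined by the types of $P-X$ and $P-X'$. For each label set, fix a finite nonempty set of *test contexts*. For each pair of types whose difference function is nonconstant, include two contexts on which it takes different values. Then $\delta(P,X)$ and $\delta(P,X')$ are equal whenever they agree on the tests.

Let τ bound the number of tests, and let $\|\cdot\|$ denote the sum over the tests. By monotonicity:

**(F5)** If $W\subseteq X$ and $\|\delta(P,W)\|=\|\delta(P,X)\|$, then $\delta(P,W)=\delta(P,X)$.

If $P\in\mathcal G$ and Γ is a test, all induced subgraphs of $\Gamma[P]$ lie in one fixed class $\mathcal G^{[c]}$. Let β bound the minimal blocking sets of this class. Repeated use of (B2) gives:

**(F6)** If $P\in\mathcal G$ and $\|\delta(P,X)\|\ge j$, then some $W\subseteq X$ with $|W|\le\beta j$ has $\|\delta(P,W)\|\ge j$.

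All these finite objects depend only on Π and 𝒢, and are built into the algorithm.

### 4.2 The reduction rule

Let $H=G-M$ and $m=|M|$. Put
$$h=4w\tau+1,\qquad b=\beta\tau(h+4w),\qquad K=2(b+1)\big((\Delta+1)m+1\big).$$
Let 𝒜 be the family of subsets of $M$ of size at most $\beta h$. These play the role of the "chunks" of [JB]. Put
$$q=K(h+1)|\mathcal A|+K+1,\qquad n=q^{h+1}.$$
All these numbers are polynomial in $m$. The rule applies when $|N(M)|\ge(2w+1)(n+2)^{9|\mathbb S|}$.

**Step 1: find many strips of the same type.** Take a path decomposition of $H$ with bags of size at most $w$, each introducing at most one vertex. Colour $H$ with $w$ colours, injectively on each bag.

Cut at the bag introducing every $(2w+1)$-st vertex of $N(M)$. This gives at least $(n+2)^{9|\mathbb S|}$ consecutive strips, whose left and right sets are bags. Each has an interior vertex in $N(M)$.

Simon's theorem [Sim] says that every word over $\mathbb S$ has a factorization tree of height at most $9|\mathbb S|$ with the following property: if a node has at least three children, they all evaluate to the same idempotent. For our word, some node has at least $n+2$ children.

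So, after merging strips, we obtain consecutive strips $P_0,\dots,P_{n+1}$ of the same idempotent type. They can be found by dynamic programming.

Identify an interval $I\subseteq[0,n+1]$ with the product of its strips. All intervals have the same type. Interiors are monotone under inclusion, and disjoint intervals have disjoint interiors. Moreover,
$$I\cap I'\ne\emptyset\ \Longrightarrow\ (I\cup I')^\circ=I^\circ\cup I'^\circ.\tag{2}$$
Indeed, a vertex violating (2) would lie on both sides of a strip in $I\cap I'$. Since all the $P_i$ have the same labels, it would lie on both sides of every $P_i$. It would then be interior to no interval.

For $Y\subseteq[1,n]^\circ$, put $\theta(Y)=\delta([0,n+1],Y)$. By (F3),
$$Y\subseteq[i+1,j-1]^\circ\ \Longrightarrow\ \delta([i,j],Y)=\theta(Y).\tag{3}$$
For an interval $I\subseteq[1,n]$ and a vertex set $X$, define the *rank*
$$\rho(I,X)=\min\{h,\|\theta(X\cap I^\circ)\|\}.$$
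It is monotone in both arguments and computable in polynomial time.

**Step 2: select a strip.** Put $I_0=[1,n]$. For $j=0,\dots,h$, do the following.

1. Split $I_j$ into $q$ intervals of equal length, called *pieces*.
2. Mark the last $K$ pieces.
3. For each $A'\in\mathcal A$ and $r\in\{0,\dots,h\}$, mark the first $K$ pieces $B$ with $\rho(B,N(A'))=r$, or all such pieces if there are fewer.
4. Let $I_{j+1}$ be an unmarked piece. One exists by the choice of $q$.

**Step 3.** Delete all edges between $M$ and $I_{h+1}^\circ$. There is at least one such edge. Call the resulting graph $G'$.

### 4.3 Correctness

**Lemma 10.** $\mathrm{opt}(G')=\mathrm{opt}(G)$.

*Proof.* Clearly $\mathrm{opt}(G')\le\mathrm{opt}(G)$. Let $S$ be an optimal solution of $G'$. Put $A=M\setminus S$ and $X=N_G(A)\cap V(H)$.

Call the vertices of $X\setminus(S\cup I_{h+1}^\circ)$ *exceptions*. Each exception is adjacent to $A$ in the good graph $G'-S$. So there are at most $\Delta m$ exceptions.

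The $h+2$ ranks $\rho(I_j,X)$ are nonincreasing and lie in $\{0,\dots,h\}$. Hence $\rho(I_j,X)=\rho(I_{j+1},X)=r$ for some $j$ and $r$.

By (F6), at most $\beta h$ vertices of $X$ already give $I_{j+1}$ rank $r$. Choose a neighbour in $A$ for each of them. This gives $A'\in\mathcal A$ with $A'\subseteq A$ and $\rho(I_{j+1},N(A'))=r$.

Since $I_{j+1}$ was unmarked, there are $K$ pieces $B$ of $I_j$ to its left with $\rho(B,N(A'))=r$. Call them *full*. By monotonicity, every full piece has $\rho(B,X)=r$.

*We first show that $r<h$.* Suppose $r=h$. For each full piece $B$, some value of $\theta(X\cap B^\circ)$ exceeds $4w$. By (F2) and (F1),
$$\mathrm{opt}(B^\circ;X\cap B^\circ)>\mathrm{opt}(B^\circ)+2w.$$
At least $m+1$ full pieces have no exception in their interior, and for these $X\cap B^\circ\subseteq S$. In each of them, replace $S\cap B^\circ$ by $\partial B$ and an optimal solution of $B^\circ$. Then add $M$. This is a solution of $G'$ smaller than $S$, a contradiction.

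So $r<h$. By (F5),
$$\theta(X\cap B^\circ)=\theta(X\cap I_j^\circ)\quad\text{for every full piece }B.\tag{4}$$

*Choosing an interval around $I_{j+1}$.* The *span* of some intervals is the smallest interval containing them. From left to right, form $\Delta m+1$ groups of $2(b+1)$ full pieces. The span Λ of some group has no exception in its interior.

Do the same with the last $K$ pieces of $I_j$, obtaining a span Λ′ to the right of $I_{j+1}$. Thus
$$X\cap(\Lambda^\circ\cup\Lambda'^\circ)\subseteq S.\tag{5}$$

Let $J$ be the span of Λ and Λ′. Since $J\subseteq I_j$ and $r<h$, (F2) shows that some value of $\delta(J,X\cap J^\circ)$ is below $h$. By (F1), all its values are below $h+4w$. By (F6) and (F5), there is $W\subseteq X\cap J^\circ$ with
$$|W|\le b\quad\text{and}\quad\delta(J,W)=\delta(J,X\cap J^\circ).$$

*Replacing $W$ by a subset of $S$.* Split the group defining Λ into $b+1$ consecutive pairs. The span λ of some pair satisfies $\lambda^\circ\cap W=\emptyset$. Let $B$ be the second piece of this pair. In the same way, find the span $\lambda'\subseteq\Lambda'$ of a pair with $\lambda'^\circ\cap W=\emptyset$.

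Let $T$ be the span of λ and λ′. Let $T^-$ be $T$ without its first and last strips. Then $B\subseteq T^-$, and (2) gives $W\cap T^\circ\subseteq(T^-)^\circ$. By (3) and (4),
$$\delta(T,W\cap T^\circ)=\theta(W\cap T^\circ)\le\theta(X\cap I_j^\circ)=\theta(X\cap B^\circ)=\delta(T,X\cap B^\circ).$$
Put $W'=(W\setminus T^\circ)\cup(X\cap B^\circ)$. By (F4),
$$\delta(J,X\cap J^\circ)=\delta(J,W)\le\delta(J,W').\tag{6}$$
By (2), $J^\circ=\Lambda^\circ\cup T^\circ\cup\Lambda'^\circ$. Hence (5) gives $W'\subseteq S$.

*Repairing the solution.* Let $G''$ be $G-(S\cap M)$ with all edges between $A$ and $J^\circ$ removed. It is a subgraph of $G'$, and it has the form $\Gamma[J]$.

The set $S\setminus M$ is a solution of $G''$ containing $W'$. By (6), $G''$ has a solution $S''\supseteq X\cap J^\circ$ with $|S''|\le|S\setminus M|$. Every removed edge has an end in $X\cap J^\circ$. So $S''\cup(S\cap M)$ is a solution of $G$ of size at most $|S|$. ∎

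*Proof of Theorem 9.* Apply the rule until $|N(M)|$ is polynomial in $m$. Apply (PD) to $H$ and $N(M)$. Replace each $G[N[V_i]]$ by a smallest ∼-equivalent graph, and adjust $k$ by the resulting offset.

The class and the offset are determined by the optima in finitely many fixed contexts, so they are computable in polynomial time. The new graph has $m^{O(1)}$ vertices. Output it with its whole vertex set as the modulator, or output a trivial instance if $k$ is out of range. ∎

## 5. The dichotomy

The next construction is due to Donkers and Jansen [DoJ], as simplified in [GGH].

**Lemma 11.** If $K_2$ is good and some tree is bad, then trees have unbounded blocking sets.

*Proof.* Let $F$ be a smallest bad tree. Take a leaf $v$, its neighbour $s$, and a third vertex $u$. Let $R=F-v$, rooted at $s$.

Take copies $F_1,\dots,F_\ell$ of $F$. For $i\le\ell$, add a copy $R(t_i)$ of $R$ with root $t_i$, and the edge $t_is_i$. For $i<\ell$, add copies $R(e_i)$ and $R(f_i)$, and the path $v_ie_if_iu_{i+1}$.

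This tree contains $3\ell-2$ disjoint copies of $F$: extend $R(t_i)$ by $s_i$, $R(e_i)$ by $v_i$, and $R(f_i)$ by $u_{i+1}$. For each $j$, the set
$$\{s_j\}\cup\{t_i,v_i,f_i:i<j\}\cup\{t_i,u_i,e_{i-1}:i>j\}$$
has size $3\ell-2$ and leaves only trees smaller than $F$. So it is an optimal solution.

After deleting all the $t_i$, there remain $2\ell-1$ disjoint copies of $F$, namely the $F_i$ and each $R(e_i)$ extended by $f_i$. Hence $\{t_1,\dots,t_\ell\}$ is a minimal blocking set. ∎

**Lemma 12.** Suppose components of good graphs have at most $d$ vertices. If a minor-closed class 𝒢 has bounded blocking sets, then so does every $\mathcal G^{+c}$.

*Proof.* Let β be the bound for 𝒢. Let $G-Y\in\mathcal G$ with $|Y|\le c$, and let $B$ be a minimal blocking set of $G$.

For $x\in B$, choose an optimal solution $S_x\supseteq B\setminus\{x\}$. Let $K_x$ be the union of the components of $G-S_x$ that meet $Y\cup\{x\}$. Then $|K_x|\le(c+1)d$ and $K_x\cap B=\{x\}$.

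If $B$ is large enough, the sunflower lemma gives more than $\beta((c+1)d+1)+c+1$ sets $K_x$ whose pairwise intersections all equal one set $K$. The graph $G[K]$ is good, and $K\cap B=\emptyset$. Put
$$X=B\cup N(K)\cup(Y\setminus K),\qquad G'=G-(K\cup Y),\qquad k=\mathrm{opt}(G)-|Y\setminus K|.$$

A solution of $G'$ containing $X\setminus Y$, together with $Y\setminus K$, is a solution of $G$ containing $B$. So $\mathrm{opt}(G';X\setminus Y)>k$. Also $\mathrm{opt}(G')\ge k-|K|$ and $G'\in\mathcal G$. By (B2), some $W\subseteq X\setminus Y$ with $|W|\le\beta(|K|+1)$ has $\mathrm{opt}(G';W)>k$.

Some petal $K_x\setminus K$ avoids $W\cup Y$. Every vertex of $X\setminus S_x$ lies in this petal, so $S_x$ contains $W\cup(Y\setminus K)$. Then $S_x\setminus Y$ is a solution of $G'$ of size $k$ containing $W$, a contradiction. ∎

**Proof of Theorem 2.** The implications (a)⇒(b) and (c)⇒(d)⇒(e) are immediate. Some star is bad, so Theorem 1 gives (b)⇒(c).

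Assume (d). If $K_2$ is bad, the problem is Vertex Cover, and bounded blocking sets in a minor-closed class give a polynomial kernel [BJS]. If $K_2$ is good, Lemma 11 shows that 𝒢 omits a tree. So 𝒢 has bounded pathwidth, and Theorem 9 gives (a).

Finally, Lemma 12 gives (e)⇒(c) when components of good graphs have bounded order. ∎

**Biconnected families.** Conditions (a)–(d) are also equivalent when ℱ consists of biconnected graphs on at least three vertices and contains a planar graph. Only (d)⇒(a) needs an argument. We may take ℱ to be minor-minimal.

If 𝒢 has bounded elimination distance to Π, then (a) holds by [BBS]. Otherwise, for every $t$, the class 𝒢 contains a *necklace* [DeJ, Lemma 7; see also BBS]. This consists of disjoint copies $F_1,\dots,F_t$ of members of ℱ, joined by single edges $r_il_{i+1}$, where $l_i,r_i\in V(F_i)$.

Pick $z_i\in V(F_i)\setminus\{l_i,r_i\}$. For an edge $uv$ of some $F\in\mathcal F$, add a copy of $F-uv$ and the edges $ul_1$ and $vr_t$. Deleting $\{z_1,\dots,z_t\}$ leaves an $F$-minor. Replacing any $z_j$ by $l_j$ gives an optimal solution, since every remaining block is an edge or a proper subgraph of a member of ℱ. So $\{z_1,\dots,z_t\}$ is a minimal blocking set, and (d) fails.

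**Proof of Corollary 3.** For the lower bound, take a cycle of length $3t$ with a leaf at every third vertex. This closes up a caterpillar used in [GGH], and it lies in $\mathcal G^{+1}$. It contains $t$ disjoint claws. The $t$ leaves do not form a solution, but replacing any one of them by its neighbour gives a solution. So the leaves form a minimal blocking set, and Theorem 1 applies.

For the kernel we verify (d). Let $B$ be a minimal blocking set of $G\in\mathcal G^{[c]}$ with $|B|\ge3$. No optimal solution contains two leaves with a common neighbour, so neither does $B$.

The component containing $B$ consists of $O(c)$ special vertices, leaves attached to them, and $O(c+1)$ *segments*. A segment is a subpath of a spine with its leaves, joined to the rest only by the spine edges at its ends. By (B1), $B$ has at most three spine vertices in a segment: deleting the first and third would separate the second from a fourth.

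It remains to exclude eight leaves $x_1,\dots,x_8\in B$ attached, in order, to spine vertices $s_1,\dots,s_8$ of one segment. We claim that optimal solutions $S,S'$ containing $x_{i-1},x_i,x_{i+1}$ agree on $N[s_i]$.

By optimality, neither solution contains $s_{i-1}$, $s_i$, $s_{i+1}$ or a second leaf at $s_i$. Both leave $s_i$ with degree exactly $d$. So if they disagree, we may assume that $S$ deletes only the left spine neighbour of $s_i$ and $S'$ only the right one. Then $s_i$ has exactly $d$ leaves.

In both solutions, replace $x_{i-1},x_i,x_{i+1}$ by $s_{i-1},s_i,s_{i+1}$. Then replace the part of $S$ strictly between $s_i$ and $s_{i+1}$ by that of $S'$. The result is an optimal solution containing $s_i$ and both its spine neighbours. But $s_i$ can be dropped from it, a contradiction. This proves the claim.

Hence optimal solutions containing $B\setminus\{x_4\}$ and $B\setminus\{x_8\}$ agree on $N[s_2]\cup N[s_6]$. Exchanging their parts between $s_2$ and $s_6$ gives two solutions of the same total size. Both are optimal, and one contains $B$, a contradiction. ∎

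## 6. Disconnected families

Theorem 1.1 of [GGH] does not extend verbatim. For $\mathcal F=\{2K_2,K_3\}$, the optimum is $\max\{\mathrm{vc}(G)-1,0\}$, where vc is the vertex cover number. So there is a polynomial kernel for the distance to forests [JB]. Yet one end from each edge of $nK_2$ forms a minimal blocking set of size $n$. This is why we pass to a core.

**Proof of Theorem 4.** Write $\mathcal C=\mathcal C(Z)$ with $Z$ replicable. Since $K_1$ is replicable, minimality gives $K_1\notin\mathcal C$. So 𝒞 is a connected family. In this proof, "bad", "solution" and opt refer to 𝒞.

Let $q$ be the largest number of components of a member of ℱ. The definitions give three facts:

- Every 𝒞-minor-free graph is ℱ-minor-free.
- For $C\in\mathcal C$, the graph $Z+C$ is not replicable.
- The union of $q$ disjoint copies of a non-replicable graph has an ℱ-minor.

*The connected reduction.* We start with the reduction of [GGH] from $b$-Hitting Set, with universe size $n$, with $m\ge1$ sets, and with budget $s\le n$. That problem has no compression of size $O(n^{b-\varepsilon})$ [DvM].

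By [GGH, Section 4.3], there is a graph $U$ with a vertex $v$ such that one optimal solution contains $v$ and another contains $N(v)$. Put $u=\mathrm{opt}(U)$. Let $G_0\in\mathcal G$ have a minimal blocking set of size $b$.

Build $G$ from a copy $U_i$ of $U-v$ for each element and a copy of $G_0$ for each set. In each copy of $G_0$, match the $b$ blocking vertices to the elements of the set. Join the vertex matched to $i$ to the copy of $N(v)$ in $U_i$. Put
$$M=\bigcup_iV(U_i),\qquad k=m\,\mathrm{opt}(G_0)+n(u-1)+s.$$

Suppose there is a hitting set of size at most $s$. For its elements use the solution containing $N(v)$, and for the other elements use the solution containing $v$. In each copy of $G_0$, use an optimal solution containing all blocking vertices except one matched to a chosen element. No edge between gadgets survives, so $\mathrm{opt}(G)\le k$.

We need a strong converse. Put $\sigma=\max\{|V(G_0)|,|V(U)|\}$. Let $\tau(\cdot)$ be the least size of a set meeting all bad subgraphs on at most σ vertices. We claim that $\tau(G)\le k$ already yields a hitting set.

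Such a set has at least $\mathrm{opt}(G_0)$ vertices in each copy of $G_0$, and at least $u-1$ in each $U_i$. At most $s$ of these inequalities are strict. If a copy of $G_0$ is tight, one of its blocking vertices survives, and the corresponding $U_i$ is strict. So one element for each strict gadget gives a hitting set. Note also that $\tau(G-M)\ge k-nu$.

*Padding.* Put $\mu=\sigma q|\mathcal C|$ and $r=\mu+1$. Output
$$G^*=rG+(rk+q)Z_0+(rnu+\mu+q)Z$$
with budget $rk$. The modulator consists of the copies of $M$ and of $Z$, and has size $O(n)$. If $\mathrm{opt}(G)\le k$, then $rk$ deletions make $G^*$ 𝒞-minor-free, hence ℱ-minor-free.

Conversely, suppose $G^*-S$ is ℱ-minor-free and $|S|\le rk$. At least $q$ copies of $Z_0$ are untouched. Since 𝒞 fits 𝒢, the graph $r(G-M)-S$ cannot contain $q$ disjoint models of any $C\in\mathcal C$. A maximal packing of bad subgraphs on at most σ vertices therefore shows that $\tau(r(G-M)-S)\le\mu$.

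So $S$ has at least $r(k-nu)-\mu$ vertices in $r(G-M)$. Consequently at least $q$ copies of $Z$ are untouched. The same packing argument, now using $Z$, gives $\tau(rG-S)\le\mu$. Hence $r\tau(G)\le rk+\mu$, and so $\tau(G)\le k$. This proves the lower bound.

*Existence of a fitting core.* Let 𝒢 also be minor-closed. Choose a replicable $Z_0\in\mathcal G$ with $\mathcal C(Z_0)$ minimal, and a core $\mathcal C\subseteq\mathcal C(Z_0)$. For $C\in\mathcal C\cap\mathcal G$, we have $Z_0+C\in\mathcal G$ and $\mathcal C(Z_0+C)\subsetneq\mathcal C(Z_0)$. So $Z_0+C$ is not replicable. ∎

## 7. The pathwidth threshold

**Proposition 13.** Let 𝒞 be a connected family with a member of pathwidth at most $p$. Then the graphs of pathwidth at most $p+1$ have unbounded blocking sets for 𝒞-Minor Deletion.

This implies Theorem 5. Put $p=\min_{F\in\mathcal F}\mathrm{pw}(F)$, and take a core that fits the class of graphs of pathwidth at most $p+1$. The core contains a component of every member of ℱ. So Proposition 13 and Theorem 4 apply.

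*Proof of Proposition 13.* An *$(x,y)$-decomposition* is a path decomposition with $x$ in its first bag and $y$ in its last. A rooted graph is *thin* if it has a path decomposition of width at most $p$ with the root in the first bag.

A thin graph with root $x$ and at least two vertices has an $(x,y)$-decomposition of width at most $p$ for some $y\ne x$. To see this, truncate the decomposition once all vertices have appeared. Call $y$ the *far end*. The graph is also thin when rooted at $y$. Two thin graphs glued at their roots have pathwidth at most $p$.

**Step 1: a triangle gadget.** We construct a graph $K$ with distinct vertices $x,t,y$ such that:

1. $\mathrm{opt}(K)=2$;
2. deleting any two of $x,t,y$ leaves a good graph of pathwidth at most $p$;
3. $K$ has an $(x,y)$-decomposition of width at most $p+1$.

*Case 1: gluing two good thin graphs at their roots always gives a good graph.* Take a bad thin graph $H$ with the fewest vertices. Replace each edge of a triangle $xty$ by a copy of $H$, attached at its root and far end.

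No vertex lies in all three copies, so $\mathrm{opt}(K)\ge2$. Deleting two corners leaves a proper induced subgraph of $H$, and two good thin graphs glued at the third corner. This gives properties 1 and 2.

For property 3, traverse the copies from $x$ to $t$ and from $t$ to $y$, adding $x$ to every bag. Then traverse the third copy from $x$ to $y$, adding $y$ to every bag.

*Case 2: otherwise.* Choose a bad graph $F=A\cdot B$ with $A,B$ good and thin, and with the fewest vertices. Let $c$ be its root, and let $a,b$ be the far ends of $A,B$.

Take two copies $F_1,F_2$ of $F$. Identify $b_1$ and $a_2$ to a vertex $t$. Put $x=c_1$ and $y=c_2$, and add the edge $xy$. This adapts the universe gadget of [GGH].

The graph $K-t$ has an $F$-minor, formed by $A_1$, $B_2$ and the edge $xy$. Any other vertex misses $F_1$ or $F_2$. So $\mathrm{opt}(K)\ge2$.

Deleting $t$ and one of $x,y$ leaves a subgraph of $(F-b)+(F-a)$. Deleting $x$ and $y$ leaves $A-c$, $B-c$, and the gluing of $B-c$ with $A-c$ at their far ends. These graphs have pathwidth at most $p$, and they are good by the minimality of $F$.

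For property 3, traverse $A_1$, then $B_1$ from $x$ to $t$, then $A_2$ from $t$ to $y$, adding $x$ to every bag. Finish with $B_2$, adding $y$ to every bag.

**Step 2: an edge gadget.** Call a rooted graph *light* if it is good and deleting its root leaves pathwidth at most $p$. Choose a light $R$ and a thin $L$ such that $R\cdot L$ is bad and $|V(L)|$ is minimum. Such pairs exist, with $R=K_1$. By minimality and induction:

(∗∗) A light graph stays light when any number of thin graphs with fewer than $|V(L)|$ vertices are glued to its root.

**Step 3: the chain.** We imitate the chains of triangles used for Vertex Cover [CLP]. Take copies $K^1,\dots,K^\ell$ of $K$. For each $i<\ell$, add two copies of $R$ with roots $e_i,f_i$. Also add three copies of $L$, with (root, far end) equal to
$$(e_i,y_i),\qquad(e_i,f_i),\qquad(f_i,x_{i+1}).$$
The vertices added for index $i$ form *link $i$*.

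The resulting graph has pathwidth at most $p+1$. Indeed, concatenate the decompositions along $x_1,y_1,e_1,f_1,x_2,\dots$, and traverse each copy of $R$ with its root in every bag.

Every solution has at least two vertices in each $K^i$ and at least one in each link. For each $j$, the set
$$S_j=\{x_j,y_j\}\cup\{x_i,t_i,e_i:i<j\}\cup\{f_{i-1},t_i,y_i:i>j\}$$
meets these bounds exactly. It contains two terminals of each $K^i$, and the root or far end of each copy of $L$. By property 2 and (∗∗), it is a solution, and hence optimal. For the same reason, so are the following two sets:

- all the vertices $x_i,t_i,e_i$;
- all the vertices $t_i,y_i,f_i$.

Thus every proper subset of $\{x_1,t_1,\dots,t_\ell,y_\ell\}$ lies in an optimal solution.

Suppose an optimal solution contains this whole set. If it contains $x_i$ and $t_i$, with $i<\ell$, then it omits $y_i$. Its single vertex in link $i$ must then lie in the copy of $R\cdot L$ through $e_i$ and $y_i$. The disjoint copy through $f_i$ and $x_{i+1}$ forces it to contain $x_{i+1}$.

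By induction, the solution contains $x_\ell$, $t_\ell$ and $y_\ell$, which is impossible. So we have a minimal blocking set of size $\ell+2$. ∎

## 8. What remains open

We do not obtain a dichotomy for all families ℱ, since the kernel uses the degree bound to limit the number of exceptions. We also give no explicit exponent for the kernel, and no structural description of condition (d) comparable to bridge-depth.
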